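\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[heightrounded,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{define}[thm]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\SAT}{SAT}
\allowdisplaybreaks

\title{Polarized $k$-SAT on an arbitrary hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a monotone $k$-CNF formula and negate each of its literals independently with probability $p$. If the formula is uniformly random, the result is the polarized model of Larsson Danielsson and Markstr\"om. We let an adversary choose the formula, and ask how many clauses are needed to make the result unsatisfiable with probability at least $1/2$. For $p=0$ this is, up to a factor $2$, the Property B problem. There the random construction of Erd\H{o}s has $O(k^22^k)$ clauses, and Erd\H{o}s and Lov\'asz suggested that the true order is $k2^k$.

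We prove that for every fixed $0<p<1/2$ the answer is $\Theta(k^22^k)$, so that no construction improves on the random one by more than a constant factor. The lower bound extends to formulas with clauses of different lengths. When $p\to1/2$ and $(1-2p)^2k\to\infty$ we also find the leading constant: the answer is $(\frac{e\ln2}{2}+o(1))(1-2p)^2k^22^k$, and the random polarized model is asymptotically the worst case.
\end{abstract}

\section{Introduction}

\subsection{Random and monotone $k$-SAT}

A CNF formula is \emph{monotone} if each clause has only unnegated variables or only negated ones. Larsson Danielsson and Markstr\"om~\cite{LM} introduced polarized random $k$-SAT, a model which moves continuously from random monotone $k$-SAT at $p=0$ to classical random $k$-SAT at $p=1/2$. They conjectured that its satisfiability threshold exists and does not depend on $p$. They also proposed looking for a deterministic version of their deformation.

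The threshold of the random model is now known. Ding, Sly and Sun~\cite{DSS} found the classical threshold for large $k$. Carenini~\cite{Car} proved that it exists for all $k\ge3$, and Achlioptas and Vorobyev~\cite{AV} determined its value. Vorobyev~\cite{Vor} then showed that polarization leaves it unchanged.

Much less is known when the hypergraph formed by the clauses is chosen by an adversary. The first question is how few clauses an unsatisfiable formula can have. For general $k$-CNFs the answer is $2^k$. For monotone $k$-CNFs it lies between $m(k)$ and $2m(k)$, where $m(k)$ is the least number of edges in a $k$-uniform hypergraph without Property B, that is, without a proper $2$-colouring (compare~\cite{ERT}). Indeed, a proper colouring of the hypergraph satisfies the formula, and conversely each edge can be written as two monotone clauses. The best bounds that we know of in the literature are
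\begin{equation}\label{eq:B}
 c\sqrt{k/\ln k}\;2^k\ \le\ m(k)\ \le\ \Big(\frac{e\ln2}{4}+o(1)\Big)k^22^k .
\end{equation}
The lower bound is due to Radhakrishnan and Srinivasan~\cite{RS}, following Beck~\cite{Beck}; see also~\cite{CK}. The upper bound was proved by Erd\H{o}s~\cite{Erd} in 1964, using random edges on about $k^2/2$ vertices. Erd\H{o}s and Lov\'asz~\cite{EL} suggested that the true order is $k2^k$. They also asked for the least value of $\sum_E 2^{-|E|}$ in a hypergraph without Property B whose edges $E$ have size \emph{at least} $k$. The published bounds for that problem are $\Omega(\ln k)$, from~\cite{DGK}, and $O(k^2)$; see the discussion in~\cite{RK}.

\subsection{The worst case for polarized $k$-SAT}

We apply the deformation of~\cite{LM} to an arbitrary monotone formula, and determine the order of the extremal number of clauses for every fixed $p>0$. The number of variables is unrestricted. Clauses may be repeated and may overlap in any way.

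The closest earlier result is that of Duraj, Kozik and Shabanov~\cite{DKS}, who showed that the analysis of Erd\H{o}s is sharp for \emph{uniformly random} hypergraphs. Ryn and Kozik~\cite{RK} study random hypergraphs with edges of different sizes. Negating the literals of a given formula at random is the smoothed model of Feige~\cite{Fei}, which has been studied mainly from the point of view of refutation~\cite{Fei,GKM}.

Our proof has two parts. The first is a weighted second moment argument, in the spirit of Achlioptas and Peres~\cite{AP}. It needs a supply of assignments for which the clauses likely to be violated are not concentrated on few variables. In an arbitrary formula, a random assignment need not have this property. The second part repairs a random assignment by a short random walk of the kind introduced by Papadimitriou~\cite{Pap}. As in the recolouring proofs of~\cite{Beck,RS}, monotonicity enters because a positive and a negative clause conflict at every variable they share. We use this by adding up the overlaps of all pairs of clauses visited by the walk. A long walk forces this sum to be large, while a supermartingale shows that it is small.

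\subsection{Definitions and notation}

Formulas are defined on a finite set $V$ of variables. An assignment is a vector $\sigma\in\{\pm1\}^V$, with $+1$ standing for TRUE. We write $F\in\SAT$ if $F$ has a satisfying assignment.

A monotone formula is a union $F=F^+\cup F^-$ of \emph{positive} clauses, which have no negations, and \emph{negative} clauses, in which every variable is negated. The variables of a clause are distinct, and we use the same letter for a clause and for its set of variables. Copies of a clause count as different clauses. Put
\[
 W(F)=\sum_{C\in F}2^{-|C|}.
\]
Let $A_C(\sigma)$ be the set of variables whose literals in $C$ are false under $\sigma$, and let $a_C(\sigma)=|A_C(\sigma)|$.

A \emph{weighting} is a vector $u=(u_C)_{C\in F}$ of nonnegative numbers. For a weighting $u$ and $\nu\ge0$, write
\[
 |u|=\sum_{C\in F}u_C,\qquad
 \Pi_\nu(u)=\sum_{C\in F^+}\sum_{D\in F^-}u_Cu_D\,e^{\nu|C\cap D|}.
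\]
All asymptotic notation refers to $k\to\infty$.

\subsection{The model}

Let $F$ be monotone and $0\le p\le1/2$. The \emph{$p$-polarized formula} $F_p$ is obtained by negating each occurrence of a literal in $F$ independently with probability $p$. If the clauses of $F$ have uniformly random $k$-sets and uniformly random signs, this is the model of~\cite{LM}. We define $M(k,p)$ to be the least number of clauses in a monotone $k$-CNF $F$ with
\[
 \Pr(F_p\in\SAT)\le\tfrac12 .
\]
Thus $m(k)\le M(k,0)\le2m(k)$. For $p>0$ we use the parameters
\[
 \rho=1-2p,\qquad \theta=\frac{1-p}{p},\qquad
 \kappa=\ln\frac1{4p(1-p)}=-\ln(1-\rho^2).
\]
Comparing power series in $\rho$ gives $\rho^2\le\kappa\le\rho\ln\theta$.

The probability that $\sigma$ violates the polarized version of $C$ is
\[
 \mu_C(\sigma)=(1-p)^{a_C(\sigma)}p^{|C|-a_C(\sigma)}.
\]
If $\sigma$ is uniformly random then $\E\mu_C(\sigma)=2^{-|C|}$. A variable shared by a positive clause $C$ and a negative clause $D$ contributes the factor $p(1-p)$ to $\mu_C\mu_D$, whatever its value. Hence $\E[\mu_C\mu_D]=2^{-|C|-|D|}e^{-\kappa|C\cap D|}$, and
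\begin{equation}\label{eq:moments}
 \E|\mu(\sigma)|=W(F),\qquad
 \E\,\Pi_\kappa(\mu(\sigma))=W(F^+)W(F^-)\le\tfrac14W(F)^2 .
\end{equation}

\subsection{Results and conjectures}

Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following hold for all sufficiently large $k$ and all $1/k\le p\le1/2$.
\begin{enumerate}
\item If $F$ is a monotone formula whose clauses have at least $k$ literals, and $W(F)\le c(k+p\kappa k^2)$, then
\[
 \Pr(F_p\in\SAT)\ge1-e^{-ck}.
\]
\item We have
\[
 c\,(k+p\kappa k^2)\,2^k\ \le\ M(k,p)\ \le\ 2\,(k+\rho^2k^2)\,2^k .
\]
\end{enumerate}
\end{thm}

\noindent Since $\kappa\ge\rho^2$, the two bounds have the same order whenever $p$ is bounded away from $0$.

\begin{cor}
For every fixed $0<p<1/2$ we have $M(k,p)=\Theta(k^22^k)$, while $M(k,\frac12)=\Theta(k2^k)$.
\end{cor}

By the first part of the theorem, the polarized version of the non-uniform problem of Erd\H{o}s and Lov\'asz also has the answer $\Theta(k^2)$ for fixed $0<p<1/2$. Monotonicity is essential here. If we take each of the $2^k$ clauses on $k$ variables $k$ times, then for every $p$ the perturbed formula is satisfiable with probability at most $2^ke^{-k}$. So monotonicity gains a factor of order exactly $k$. Note also that the order $k2^k$ is exceeded already at $p=1/k$, when one literal per clause is negated on average.

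For weak polarization we can determine the constant.

\begin{thm}\label{thm:sharp}
Suppose that $p=p(k)$ satisfies $\rho\to0$ and $\rho^2k\to\infty$. Then
\[
 M(k,p)=\Big(\frac{e\ln2}{2}+o(1)\Big)(1-2p)^2k^22^k .
\]
\end{thm}

\noindent The upper bound is attained by polarized random $k$-SAT on about $\rho^2k^2/2$ variables. Formally setting $p=0$ gives twice the bound of Erd\H{o}s in~\eqref{eq:B}, the factor $2$ being the number of clauses per edge. We expect the formula to hold beyond weak polarization.

\begin{conj}
The conclusion of Theorem~\ref{thm:sharp} holds for every fixed $0<p<1/2$.
\end{conj}

Our results do not settle the case $p=0$, and they do not improve~\eqref{eq:B}. Removing the dependence on $p$ in Theorem~\ref{thm:main} would do so.

\begin{conj}\label{conj:uniform}
$M(k,p)=\Theta(k^22^k)$ uniformly for $1/k\le p\le1/4$.
\end{conj}

\noindent To see the connection, repeat each clause of a smallest unsatisfiable monotone $k$-CNF $10k$ times. For $p=1/k$, with probability $1-o(1)$ every clause keeps an unchanged copy. Hence $M(k,1/k)\le20k\,m(k)$ for large $k$, and Conjecture~\ref{conj:uniform} implies $m(k)=\Omega(k2^k)$.

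\section{Proof of Theorem~\ref{thm:main}}

The upper bounds in both theorems come from the next proposition, which is the argument of Erd\H{o}s~\cite{Erd} with polarization added.

\begin{prop}\label{prop:upper}
Let $0<p\le1/2$, let $n\ge k$ be even, and put
\[
 \varphi=\max\big\{1-\rho^2k^2/(2n),\ e^{-\kappa k^2/(2n)}\big\}.
\]
Then $M(k,p)\le\lceil(n+1)2^k\varphi^{-1}\ln2\rceil$.
\end{prop}

\begin{proof}
Let $K$ be a uniformly random $k$-subset of $n$ variables. If $\sigma$ has $r$ coordinates equal to $+1$, put $f(r)=\E\prod_{v\in K}(1+\rho\sigma_v)$. A polarized clause on $K$ with a uniformly random sign is violated by $\sigma$ with probability $2^{-k}(f(r)+f(n-r))/2$. A second difference of $f$ has the form
\[
 4\rho^2\,\E\Big[\one_{v,v'\in K}\prod_{w\in K\setminus\{v,v'\}}(1+\rho\sigma_w)\Big]\ge0 .
\]
So $f$ is convex, and the probability of a violation is at least $2^{-k}f(n/2)$.

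To compute $f(n/2)$, split the variables into pairs and give the members of each pair opposite values at random. This shows that $f(n/2)=\E(1-\rho^2)^J$, where $J$ is the number of pairs inside $K$. Since $\E J\le k^2/(2n)$, the inequalities of Bernoulli and Jensen give $f(n/2)\ge\varphi$. With the stated number of independent clauses, the expected number of satisfying assignments is therefore at most $1/2$. By averaging, some choice of the $k$-sets and signs gives $\Pr(F_p\in\SAT)\le1/2$.
\end{proof}

In the rest of this section $F$ is a monotone formula whose clauses have at least $k$ literals.

\subsection{Light weightings and Finner's inequality}

Each variable carries $\ln2$ units of entropy, and the clause $C$ costs an assignment $\sigma$ about $\mu_C(\sigma)$ units. The following definition says that the costs can be charged to the variables without charging any of them too much.

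\begin{define}
A weighting $u$ is \emph{$(\lambda,\beta)$-light} if each $u_C$ can be divided among the variables of $C$, in shares of size at most $u_C/(\beta k)$, so that every variable receives at most $\lambda$ in total.
\end{define}

Lightness is preserved when $\beta$ or the entries of $u$ are decreased. The sum of a $(\lambda,\beta)$-light and a $(\lambda',\beta)$-light weighting is $(\lambda+\lambda',\beta)$-light. Equal shares show that every $u$ is $(|u|/k,1)$-light.

Clauses with few false literals will turn out to be negligible. If $u(\sigma)$ is a weighting that depends on an assignment, we write $\hat u(\sigma)$ for the result of setting $u_C(\sigma)$ to zero whenever $a_C(\sigma)<2k/5$.

\begin{define}
A random assignment $\sigma$ is \emph{$\delta$-diffuse} if it can be coupled with a uniform assignment $\sigma_0$ and a set $R\subseteq V$ such that $\sigma$ and $\sigma_0$ differ in at most $\delta k$ variables outside $R$. Here $R$ is independent of $\sigma_0$ and contains each variable independently with probability $\delta$.
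\end{define}

We will use the following generalization of H\"older's inequality.

\begin{thm}[Finner~\cite{Fin}]\label{thm:finner}
Let $(\xi_v)_{v\in V}$ be independent random variables. For $i$ in a finite set, let $f_i\ge0$ be a function of $(\xi_v)_{v\in O_i}$, and let $c_i\ge0$. If $\sum_{i:\,v\in O_i}c_i\le1$ for every $v$, then
\[
 \E\prod_if_i^{c_i}\le\prod_i(\E f_i)^{c_i}.
\]
\end{thm}

\subsection{Proof of the lower bound}

The lower bound rests on two lemmas. The first is the second moment argument. Let $x_C(\sigma)=-\ln(1-\mu_C(\sigma))$.

\begin{lemma}\label{lem:second}
For all $\eps,\beta\in(0,1)$ there is $\delta\in(0,1/200]$ such that the following holds for all sufficiently large $k$. Let $0<p\le1/2$ and $W(F)\le k^2$. Call $\sigma$ \emph{good} if $|x(\sigma)|\le e^{\delta k}$ and $\hat x(\sigma)$ is $((1-\eps)\ln2,\beta)$-light. If some $\delta$-diffuse random assignment is good with probability at least $2/k$, then
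\[
 \Pr(F_p\in\SAT)\ge1-e^{-\delta k}.
\]
\end{lemma}

The second lemma repairs an assignment. We state it for general weights, since Section~\ref{sec:sharp} needs weights other than $\mu$.

\begin{lemma}\label{lem:repair}
Let $0<\eta\le1/2$ and $\xi,\nu,\lambda,H>0$. Suppose that $w_C(\sigma)=g_C(a_C(\sigma))$, where the functions $g_C$ are positive and
\[
 \frac1{1-\eta}\le\frac{g_C(a+1)}{g_C(a)}\le1+\xi
 \qquad(0\le a<|C|).
\]
Let $\sigma_0$ satisfy $|w(\sigma_0)|\le H$ and $\Pi_\nu(w(\sigma_0))\le H^2$. Put
\[
 N=\Big\lceil\frac{30H}{\lambda\eta k}\Big\rceil,
 \qquad\text{and assume that}\qquad N\xi\le\frac{\nu k}{20}.
\]
Then there is an assignment $\sigma$, differing from $\sigma_0$ in fewer than $N$ variables, for which $\hat w(\sigma)$ is $(\lambda,1/5)$-light.
\end{lemma}

\noindent Both lemmas are proved in Section~\ref{sec:lemmas}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
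Let $\delta$ be given by Lemma~\ref{lem:second} for $\eps=1/2$ and $\beta=1/5$. Put $c=\delta/16000$ and $W=c(k+p\kappa k^2)$. Both $p\ln\theta$ and $p\ln^2\theta$ are at most $1$. In particular $p\kappa\le1$ and $W\le k^2$.

Let $W(F)\le W$ and let $\sigma_0$ be uniform. By~\eqref{eq:moments} and Markov's inequality, with probability at least $1/2$ we have
\begin{equation}\label{eq:start}
 |\mu(\sigma_0)|\le4W,\qquad \Pi_\kappa(\mu(\sigma_0))\le(4W)^2 .
\end{equation}
We claim that if~\eqref{eq:start} holds, then some $\sigma$ within distance $\delta k$ of $\sigma_0$ satisfies
\begin{equation}\label{eq:goal}
 |\mu(\sigma)|\le4We^{\delta k/2},\qquad \hat\mu(\sigma)\text{ is }(1/8,1/5)\text{-light}.
\end{equation}
If $p\kappa k\le4/\delta$, then $4W/k\le1/8$ and we can take $\sigma=\sigma_0$.

Otherwise $W\le2cp\kappa k^2$. We apply Lemma~\ref{lem:repair} to $w=\mu$, for which all the ratios equal $\theta$. Take $\eta=\rho/2$, $\xi=\theta-1=\rho/p$, $\nu=\kappa$, $\lambda=1/8$ and $H=4W$. Then
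\[
 N=\Big\lceil\frac{1920W}{\rho k}\Big\rceil
 \le1+3840c\,\frac{p\kappa k}{\rho}
 \le\frac{\delta p\kappa k}{2\rho}.
\]
So $N\xi\le\delta\kappa k/2\le\kappa k/20$, as required. Since $\kappa\le\rho\ln\theta$, both $N$ and $N\ln\theta$ are at most $\delta k/2$. Changing one variable multiplies each $\mu_C$ by at most $\theta$, so the assignment given by the lemma satisfies~\eqref{eq:goal}.

Set $\sigma=\sigma_0$ when~\eqref{eq:start} fails. Then $\sigma$ is $\delta$-diffuse. As $p\ge1/k$, we have $\mu_C\le1/e$ and hence $x_C\le2\mu_C$. Since $1/4<(\ln2)/2$, the assignment $\sigma$ is good with probability at least $1/2$ when $k$ is large. Lemma~\ref{lem:second} now gives the first part of the theorem, and with it the lower bound on $M(k,p)$.

For the upper bound, apply Proposition~\ref{prop:upper} with $n$ the least even integer which is at least $\max\{k,\rho^2k^2\}$. Then $\varphi\ge1/2$.
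\end{proof}

\subsection{Proofs of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $\sigma$ be the diffuse assignment. We first dispose of the clauses with $a_C(\sigma)<2k/5$. Such a clause has $\mu_C(\sigma)\le2^{-|C|}$, and so $x_C(\sigma)\le2^{1-|C|}$. For any clause $C$, the number $a_C(\sigma)+\delta k$ stochastically dominates $\operatorname{Bin}(k,(1-\delta)/2)$. By Hoeffding's inequality, $\Pr(a_C(\sigma)<2k/5)\le e^{-k/100}$. The expected total $x$-weight of these clauses is therefore at most $2k^2e^{-k/100}\le1/k$.

Let $\mathcal G$ be the set of good assignments for which this total is at most $1$. Then $\pi:=\Pr(\sigma\in\mathcal G)\ge1/k$. For $\tau\in\mathcal G$ the whole weighting $x(\tau)$ is $(\lambda,\beta)$-light, with $\lambda=(1-\eps)\ln2+1/k$. Define a function of $F_p$ by
\[
 Z=\sum_{\tau\in\mathcal G}\Pr(\sigma=\tau)\,
 \frac{\one[\tau\text{ satisfies }F_p]}{\Pr(\tau\text{ satisfies }F_p)},
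\]
so that $\E Z=\pi$.

Two assignments which differ somewhere on $C$ cannot both violate the polarized version of $C$. The events that they satisfy it are then negatively correlated. If the assignments agree on $C$, these events coincide. Since the clauses are polarized independently,
\[
 \frac{\Pr(\tau\text{ and }\tau'\text{ satisfy }F_p)}
 {\Pr(\tau\text{ satisfies }F_p)\Pr(\tau'\text{ satisfies }F_p)}
 \le e^{S(\tau,\tau')},
\]
where $S(\tau,\tau')=\sum_Cx_C(\tau)\one[\tau=\tau'\text{ on }C]$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
 \Pr(F_p\notin\SAT)\le\frac{\operatorname{Var}Z}{\pi^2}
 \le k\max_{\tau\in\mathcal G}\big(\E e^{S(\tau,\sigma)}-1\big).
\end{equation}

Fix $\tau\in\mathcal G$ and put $j=\lfloor\beta k\rfloor$. A probability vector with entries at most $1/j$ is a mixture of uniform distributions on $j$-sets. So lightness gives numbers $y_{C,O}\ge0$, indexed by the $j$-subsets $O$ of each clause $C$, with
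\[
 \sum_Oy_{C,O}=x_C(\tau),\qquad
 \sum_{C}\sum_{O\ni v}y_{C,O}\le\lambda j\quad(v\in V).
\]
Call $v$ \emph{compatible} if $\sigma_0$ agrees with $\tau$ at $v$ or $v\in R$. These events are independent and have probability $(1+\delta)/2$. Let $I_O$ be the indicator that at most $\delta k$ variables of $O$ are not compatible. If $\sigma=\tau$ on $C$, then $I_O=1$ for all $O\subseteq C$. Thus $S(\tau,\sigma)\le\sum y_{C,O}I_O$. Moreover, if $\delta$ is small in terms of $\eps$ and $\beta$, then
\[
 \Pr(I_O=1)\le\binom{j}{\lfloor\delta k\rfloor}
 \Big(\frac{1+\delta}{2}\Big)^{j-\lfloor\delta k\rfloor}\le2^{-(1-\eps/2)j}.
\]
Apply Theorem~\ref{thm:finner} to the functions $e^{\lambda jI_O}$, with exponents $y_{C,O}/(\lambda j)$. Since $e^{\lambda j}\le e\,2^{(1-\eps)j}$, we obtain
\[
 \E e^{S(\tau,\sigma)}
 \le\big(1+e\,2^{-\eps j/2}\big)^{|x(\tau)|/(\lambda j)}
 \le\exp\big(e^{1+\delta k}\,2^{-\eps j/2}\big).
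\]
For $\delta\le\eps\beta/20$ and large $k$ this is at most $1+e^{-2\delta k}$. The lemma follows from~\eqref{eq:cheb}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Put $d=\lambda k/5$. A \emph{core} for $\sigma$ is a pair $(\mathcal C,S)$, where $\mathcal C$ is a nonempty set of clauses of the same sign and $S\subseteq V$, such that
\[
 |A_C(\sigma)\cap S|\ge k/5\quad(C\in\mathcal C),\qquad
 \sum_{C\in\mathcal C:\,v\in A_C(\sigma)}w_C(\sigma)\ge d\quad(v\in S).
\]

\begin{claim}
If $\sigma$ has no core, then $\hat w(\sigma)$ is $(\lambda,1/5)$-light.
\end{claim}

\begin{proof}[Proof of claim]
Consider first the positive clauses. Begin with $S$ equal to the set of false variables. At each stage, let $\mathcal C$ consist of the positive clauses with at least $k/5$ variables in $S$. As long as $\mathcal C$ is nonempty, some $v\in S$ lies in clauses of $\mathcal C$ of total weight less than $d$. Assign $v$ to those clauses and delete it from $S$.

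When this stops, every positive clause with $a_C(\sigma)\ge2k/5$ has been assigned at least $k/5$ variables. Divide its weight equally among them. Each false variable receives at most $5d/k=\lambda$. The negative clauses are treated in the same way, using the true variables.
\end{proof}

Suppose, for a contradiction, that every assignment at distance less than $N$ from $\sigma_0$ has a core. Fix one core for each of them. We define a random walk $\sigma_0,\ldots,\sigma_N$. At step $t$, let $(\mathcal C,S)$ be the core for $\sigma_{t-1}$. Among the pairs $(C,v)$ with $C\in\mathcal C$ and $v\in A_C(\sigma_{t-1})\cap S$, choose $(C_t,v_t)$ with probability proportional to $w_C(\sigma_{t-1})$. Obtain $\sigma_t$ by changing the value of $v_t$.

This step lowers the weights of the clauses through $v_t$ which have the sign of $C_t$, and raises those of the opposite sign. We discount for the increases as follows. Put $\gamma=10\xi/k$, so that $\gamma N\le\nu/2$. Let $E_C(t)$ be $\gamma$ times the sum of $|C\cap C_s|$ over those $s\le t$ for which $C_s$ and $C$ have opposite signs. Define
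\[
 X_C(t)=d\eta\sum_{s\le t:\,C_s=C}e^{-E_C(s)},\qquad
 Y_C(t)=w_C(\sigma_t)\,e^{-E_C(t)},
\]
and $Z_C(t)=X_C(t)+Y_C(t)$.

\begin{claim}
Each $Z_C$ is a supermartingale. If $C$ and $D$ have opposite signs, then so is $Z_CZ_D$.
\end{claim}

\begin{proof}[Proof of claim]
Condition on the first $t-1$ steps, and omit the argument $t-1$ from the notation. Let $C$ be any clause with the sign of the current core, and let $D$ be any clause of the other sign. Put
\begin{gather*}
 \alpha=\one[v_t\in C],\qquad J=d\eta\,e^{-E_C}\one[C_t=C],\\
 b=\gamma|D\cap C_t|,\qquad \Gamma=(1+\xi\one[v_t\in D])\,e^{-b}.
\end{gather*}
Then
\begin{equation}\label{eq:step}
 Z_C(t)\le X_C+J+(1-\eta\alpha)Y_C,\qquad Z_D(t)\le X_D+\Gamma Y_D .
\end{equation}

By the second condition on a core, the conditional probability that $C_t=C$, given $v_t$, is at most $\alpha\,w_C(\sigma_{t-1})/d$. Hence
\begin{equation}\label{eq:J}
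 \E J\le\eta Y_C\,\E\alpha ,
\end{equation}
and so $\E Z_C(t)\le Z_C$.

Given $C_t$, the variable $v_t$ is uniform on a set of size at least $k/5$. Thus $\xi\Pr(v_t\in D\mid C_t)\le b/2$. This gives $\E[\Gamma\mid C_t]\le1$, and so $\E Z_D(t)\le Z_D$. Also, since $1/2\le1-\eta\alpha\le1$,
\[
 (1-\eta\alpha)\Gamma\le(1-\eta\alpha)-\tfrac12(1-e^{-b})+\xi\one[v_t\in D]\,e^{-b}.
\]
As $be^{-b}\le1-e^{-b}$, it follows that $\E[(1-\eta\alpha)\Gamma\mid C_t]\le\E[1-\eta\alpha\mid C_t]$. Now multiply the two bounds in~\eqref{eq:step}, noting that $J$ is determined by $C_t$. We get
\[
 \E[Z_C(t)Z_D(t)\mid C_t]\le\big(Z_C+J-\eta Y_C\,\E[\alpha\mid C_t]\big)Z_D .
\]
By~\eqref{eq:J}, the expectation of the right side is at most $Z_CZ_D$.
\end{proof}

Let $I_+$ and $I_-$ be the sets of steps at which $C_t$ is positive and negative, respectively. Write $E_t=E_{C_t}(t)$ and $L=H/(d\eta)$, so that $N\ge6L$. The claim gives $\E X_C(N)\le w_C(\sigma_0)$, and $\E[X_C(N)X_D(N)]\le w_C(\sigma_0)w_D(\sigma_0)$ for clauses of opposite signs. Summing these bounds and using the hypotheses on $\sigma_0$, we find
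\[
 \E\sum_{t=1}^Ne^{-E_t}\le L,\qquad
 \E\sum_{s\in I_+}\sum_{t\in I_-}e^{\nu|C_s\cap C_t|-E_s-E_t}\le L^2 .
\]
The first sum divided by $L$, plus the second divided by $L^2$, has mean at most $2$. So we can fix an outcome of the walk in which the two sums are at most $2L$ and $2L^2$. Let
\[
 T=\sum_{s\in I_+}\sum_{t\in I_-}|C_s\cap C_t|,
 \qquad\text{and note that}\qquad \sum_{t=1}^NE_t=\gamma T .
\]
Jensen's inequality for the first sum gives $Ne^{-\gamma T/N}\le2L\le N/3$. Therefore $\gamma T>N$. In particular $Q:=|I_+||I_-|$ is positive.

The average of $E_s+E_t$ over $I_+\times I_-$ is at most
\[
 \frac{\gamma T}{|I_+|}+\frac{\gamma T}{|I_-|}=\frac{\gamma NT}{Q}\le\frac{\nu T}{2Q}.
\]
Jensen's inequality for the second sum now gives
\[
 2L^2\ge Q\exp\Big(\frac{\nu T}{2Q}\Big)\ge\frac{\nu T}{2}\ge\gamma NT>N^2\ge36L^2,
\]
which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

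In this section all clauses have exactly $k$ literals. Lemma~\ref{lem:second} already has the best possible constant $\ln2$, but Lemma~\ref{lem:repair} loses a constant factor. We therefore first make almost all of the weight light by solving a convex optimization problem, and apply Lemma~\ref{lem:repair} only to what remains.

Fix an assignment $\sigma_0$ and write $A_C=A_C(\sigma_0)$. For $z\in[0,\infty)^V$ and a weighting $w$, put
\[
 t_C(z)=\sum_{v\in C\setminus A_C}z_v-\sum_{v\in A_C}z_v,\qquad
 w^z_C=w_C\,e^{t_C(z)} .
\]
When $\rho$ is small, this approximates the effect on $\mu$ of changing each variable $v$ with probability $z_v/\ln\theta$.

\begin{lemma}\label{lem:tilt}
Let $0<\eps<1/10$, let $\lambda>0$, and let $B$ be a positive integer. Suppose that $w$ is supported on clauses with $|A_C|\ge k/2$, and that
\begin{equation}\label{eq:hyp}
 \sqrt{\Pi_\kappa(w)}<\frac e4(1-6\eps)^2\kappa\lambda k^2 .
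\end{equation}
Then there are $z\in[0,B/k]^V$ and a $(\lambda/(1-\eps),\eps)$-light weighting $u\le w^z$ such that
\[
 |w^z-u|\le\eps^{-1}(1+\eps)^{-B}|w| .
\]
\end{lemma}

\begin{proof}
Put $j=\lceil2\eps k\rceil$. Consider the ways of dividing each $w^z_C$ among the variables of $C$ in shares of size at most $w_C^z/j$. If $v$ receives $\ell_v$ in total, call $\sum_v(\ell_v-\lambda)_+$ the \emph{overload} of the division. For $h\in[0,1]^V$, let $G_C(h)$ be the average of the $j$ smallest values of $h$ on $C$. By linear programming duality, the least possible overload is the maximum over $h$ of
\[
 \Phi(z,h)=\sum_Cw_C^z\,G_C(h)-\lambda\sum_vh_v .
\]
This function is continuous, convex in $z$ and concave in $h$. By the minimax theorem it has a saddle point $(z,h)$ in $[0,B/k]^V\times[0,1]^V$. Denote its value by $X(B)\ge0$, and note that $X(0)\le|w|$. We will show that
\begin{equation}\label{eq:decay}
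 X(B-1)\ge(1+\eps)X(B).
\end{equation}
We may assume that $X(B)>0$.

Let $b_C=w_C^zG_C(h)$, let $h_C^*$ be the $j$th smallest value of $h$ on $C$, and put
\begin{gather*}
 P_v=\sum_{C:\,v\in A_C}b_C,\qquad Q_v=\sum_{C:\,v\in C\setminus A_C}b_C,\\
 \Delta=\sum_v(P_v-Q_v)_+,\qquad Y=\sum_Cb_Ch_C^* .
\end{gather*}
We first record what the optimality of $z$ and $h$ implies. Since $\partial\Phi/\partial z_v=Q_v-P_v$, we have $z_v=B/k$ when $P_v>Q_v$, and $z_v=0$ when $P_v<Q_v$. Therefore
\begin{equation}\label{eq:optz}
 \sum_Cb_C\,t_C(z)=\sum_vz_v(Q_v-P_v)=-B\Delta/k .
\end{equation}
For $|s|\le1$, the map $x\mapsto x+s(x^2-x)$ is an increasing map of $[0,1]$ onto itself. So $\Phi(z,h+s(h^2-h))$ is an affine function of $s$. It is maximal at $s=0$, and hence constant. Taking $s=1$ and using $G_C(h^2)\le G_C(h)h_C^*$, we obtain
\begin{equation}\label{eq:opth}
 Y\ge\sum_Cw_C^zG_C(h^2)=X(B)+\lambda\sum_vh_v^2 .
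\end{equation}

\begin{claim}
$\Delta\ge\eps kY$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not. A clause with $b_C>0$ has at least $k/2-2\eps k$ variables $v\in A_C$ with $h_v\ge h_C^*$. Hence
\[
 \sum_v\min(P_v,Q_v)\,h_v\ge\sum_vP_vh_v-\Delta\ge\tfrac12(1-6\eps)kY .
\]
At each variable, one of $P_v,Q_v$ is the sum over the positive clauses and the other is the sum over the negative clauses. By the Cauchy--Schwarz inequality and~\eqref{eq:opth},
\begin{equation}\label{eq:overlap}
 \sum_{C\in F^+}\sum_{D\in F^-}b_Cb_D|C\cap D|
 \ge\sum_v\min(P_v,Q_v)^2\ge\tfrac14(1-6\eps)^2\lambda k^2Y .
\end{equation}
In particular both totals $U_\pm=\sum_{C\in F^\pm}b_C$ are positive. Choose $C\in F^+$ and $D\in F^-$ independently, with probabilities $b_C/U_+$ and $b_D/U_-$.

We next show that $\E t_C(z)+\E t_D(z)\le0$. By symmetry assume that $U_+\ge U_-$. The assumption on the support of $w$ gives $\sum_v(P_v-Q_v)\ge0$, and so
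\[
 k(U_+-U_-)\le\sum_v|P_v-Q_v|\le2\Delta .
\]
The same assumption gives $t_D(z)\le B/2$. Thus, by~\eqref{eq:optz},
\[
 U_+\big(\E t_C(z)+\E t_D(z)\big)=-B\Delta/k+(U_+-U_-)\,\E t_D(z)\le0 .
\]

Put $y=4U_+U_-/Y$. By~\eqref{eq:overlap}, $\E|C\cap D|\ge(1-6\eps)^2\lambda k^2/y$. Since $G_C(h)\le h^*_C$, we also have $U_+\E G_C(h)+U_-\E G_D(h)\le Y$, and hence
\[
 \E G_C(h)\,\E G_D(h)\le\frac{Y^2}{4U_+U_-}.
\]
Jensen's inequality now yields
\begin{align*}
 \Pi_\kappa(w)
 &\ge U_+U_-\,\E\,\frac{\exp\big(\kappa|C\cap D|-t_C(z)-t_D(z)\big)}{G_C(h)\,G_D(h)}\\
 &\ge\frac{U_+U_-\exp(\kappa\,\E|C\cap D|)}{\E G_C(h)\,\E G_D(h)}
 \ge\frac{y^2}{4}\exp\Big(\frac{(1-6\eps)^2\kappa\lambda k^2}{y}\Big).
\end{align*}
Take square roots and use $ye^{a/y}\ge ea$, which holds for all $a,y>0$. This contradicts~\eqref{eq:hyp}.
\end{proof}

For any $z'\in[0,(B-1)/k]^V$, convexity and~\eqref{eq:optz} give
\[
 \Phi(z',h)\ge X(B)+\sum_v(z'_v-z_v)(Q_v-P_v)\ge X(B)+\Delta/k .
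\]
By the claim and~\eqref{eq:opth}, $\Delta/k\ge\eps X(B)$. This proves~\eqref{eq:decay} for every positive integer $B$, and hence $X(B)\le(1+\eps)^{-B}|w|$.

Finally, take a division of $w^z$ with overload $X(B)$. Reduce the shares, by $X(B)$ in total, so that no variable receives more than $\lambda$. Set $u_C=0$ if $C$ has lost more than an $\eps$-fraction of its weight, and $u_C=w_C^z$ otherwise. Then $|w^z-u|\le X(B)/\eps$. The remaining shares of each retained clause can be scaled up by a factor at most $1/(1-\eps)$ so that they sum to $u_C$. Since $(1-\eps)j\ge\eps k$, the weighting $u$ is light as stated.
\end{proof}

\begin{prop}\label{prop:sharp}
Fix $0<\eps<1/10$, and suppose that $\rho\to0$ and $\rho^2k\to\infty$. Put
\[
 \lambda=(1-5\eps)\ln2,\qquad W=\frac e2(1-7\eps)^2\lambda\rho^2k^2 .
\]
Then $\Pr(F_p\in\SAT)=1-o(1)$, uniformly over monotone $k$-CNFs $F$ with $W(F)\le W$.
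\end{prop}

\begin{proof}
Note that $W\le\rho^2k^2$. Let $B\ge2$ be an integer, and put
\[
 \zeta=9\eps^{-2}(1+\eps)^{-B},\qquad q=1+\frac{2B}{\ln(1+\eps)}.
\]
Choose $B$, depending only on $\eps$, so large that $\zeta qB\le\eps/150000$. We construct a random assignment in three steps. If a step fails, we stop and keep the current assignment.

\medskip\noindent\emph{Step 1: a uniform assignment.}
Let $\sigma_0$ be uniform. The expected $\mu(\sigma_0)$-weight of the clauses with $a_C(\sigma_0)<k/2$ is
\[
 W(F)\,\Pr\big(\operatorname{Bin}(k,1-p)<k/2\big)\le We^{-\rho^2k/2}.
\]
By~\eqref{eq:moments} and Markov's inequality, with probability at least $\eps/4$ this weight is at most $We^{-\rho^2k/4}=o(W)$, and also
\[
 |\mu(\sigma_0)|\le8W/\eps,\qquad \Pi_\kappa(\mu(\sigma_0))\le(1+\eps)W^2/4 .
\]
Assume that this happens. Let $w$ be the restriction of $\mu(\sigma_0)$ to the clauses with $a_C(\sigma_0)\ge k/2$. It satisfies~\eqref{eq:hyp}, because $\kappa\ge\rho^2$. Take $z$ and $u$ from Lemma~\ref{lem:tilt}.

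\medskip\noindent\emph{Step 2: rounding.}
Obtain $\sigma_1$ from $\sigma_0$ by changing each variable $v$ independently with probability $z_v/\ln\theta\le B/(2\rho k)=o(1)$. Write $\mu_C(\sigma_1)=\mu_C(\sigma_0)e^{T_C}$. Conditionally on $\sigma_0$, and for large $k$,
\[
 \E T_C=t_C(z),\qquad \operatorname{Var}T_C\le B\ln\theta=o(1),
\]
and
\[
 \E e^{2T_C}\le\exp\Big(B\,\frac{\theta^2-1}{\ln\theta}\Big)\le e^{3B}.
\]
The Cauchy--Schwarz inequality gives $\E|e^{T_C}-e^{t_C(z)}|=o(1)$ uniformly in $C$, and $\E e^{T_C+T_D}\le e^{3B}$. Recall that the clauses omitted from $w$ have weight $o(W)$, and that $t_C(z)\le B$ for all $C$. So with probability at least $1/2$,
\[
 \sum_C|\mu_C(\sigma_1)-w^z_C|=o(W),\qquad \Pi_\kappa(\mu(\sigma_1))\le e^{3B}W^2 .
\]
Assume that this happens too. Replace each $u_C$ by $\min(u_C,\mu_C(\sigma_1))$, and put $r=\mu(\sigma_1)-u$. Then $u$ is still $(\lambda/(1-\eps),\eps)$-light, and for large $k$,
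\[
 |r|\le\zeta W,\qquad |\mu(\sigma_1)|\le9e^{B/2}W/\eps .
\]

\medskip\noindent\emph{Step 3: repair.}
We must make the remainder $r$ light without increasing $u$ by much. For an assignment $\sigma$, let $i=a_C(\sigma)-a_C(\sigma_1)$ and define
\[
 \psi_C(\sigma)=r_C\,\theta^{i}+e^{-2B}\mu_C(\sigma_1)\,\theta^{qi}.
\]
If $\theta^i\ge1+\eps$, then $\theta^i\le e^{-2B}\theta^{qi}$ by the choice of $q$. Hence, for every $\sigma$,
\begin{equation}\label{eq:split}
 \mu_C(\sigma)=(u_C+r_C)\theta^i\le(1+\eps)u_C+\psi_C(\sigma).
\end{equation}
We have $|\psi(\sigma_1)|\le2\zeta W$. Also $\psi(\sigma_1)\le2\mu(\sigma_1)$, so $\Pi_\kappa(\psi(\sigma_1))\le e^{4B}W^2$. By H\"older's inequality, and since $2\zeta\ge(1+\eps)^{-B}$,
\[
 \Pi_{\kappa/B}(\psi(\sigma_1))
 \le(2\zeta W)^{2-2/B}\big(e^{4B}W^2\big)^{1/B}\le(20\zeta W)^2 .
\]
Increasing $a_C$ by one multiplies $\psi_C$ by a factor between $\theta$ and $\theta^q$, and $\theta^q\le1+3q\rho$ for large $k$. We apply Lemma~\ref{lem:repair} to $\psi$, starting from $\sigma_1$, with $\eps/2$ in place of $\lambda$ and with
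\[
 \eta=\rho/2,\qquad \xi=3q\rho,\qquad \nu=\kappa/B,\qquad H=20\zeta W .
\]
As $\rho k\to\infty$, we have
\[
 N=\Big\lceil\frac{2400\,\zeta W}{\eps\rho k}\Big\rceil\le\frac{2500\,\zeta\rho k}{\eps}=o(k),
 \qquad
 N\xi\le\frac{7500\,\zeta q\rho^2k}{\eps}\le\frac{\kappa k}{20B}.
\]
The lemma gives an assignment $\sigma_2$, at distance $o(k)$ from $\sigma_1$, for which $\hat\psi(\sigma_2)$ is $(\eps/2,1/5)$-light. Since
\[
 \frac{1+\eps}{1-\eps}\,\lambda+\frac\eps2\le(1-2\eps)\ln2,
\]
it follows from~\eqref{eq:split} that $\hat\mu(\sigma_2)$ is $((1-2\eps)\ln2,\eps)$-light. Furthermore $|\mu(\sigma_2)|\le\theta^N|\mu(\sigma_1)|\le e^{o(k)}$. Finally, $x_C=(1+o(1))\mu_C$ uniformly, because $\mu_C\le(1-p)^k=o(1)$.

\medskip
Let $\delta$ be given by Lemma~\ref{lem:second} for $\eps$ and $\beta=\eps$. For large $k$, the assignment we have constructed is good with probability at least $\eps/8$. It is also $\delta$-diffuse. Indeed, Step~2 can be carried out with independent uniform labels in $[0,1]$, changing $v$ when its label is at most $z_v/\ln\theta$. All those changes then lie in the set $R$ of variables with label at most $\delta$, and Step~3 changes only $o(k)$ variables. Lemma~\ref{lem:second} completes the proof.
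\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound follows from Proposition~\ref{prop:sharp}, since $\eps$ is arbitrary. For the upper bound, let $n$ be the least even integer which is at least $\kappa k^2/2$. Then $n\ge k$ for large $k$, and Proposition~\ref{prop:upper} applies with $\varphi\ge1/e$. Since $\kappa=(1+o(1))\rho^2$, it gives the required bound.
\end{proof}

\end{document}
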